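\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cN}{\mathcal{N}}

\title{Maximally Bright Polarization Entanglement from\\ Sagnac and Other Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest brightness at which an unheralded parametric source
can deliver polarization-entangled photon pairs of a given quality. Let $R$ be
the loss-corrected number of coincidences per detection slot on a high-loss
link, and let $F$ be the raw Bell-state fidelity. We prove that
$R\le4(1-F)/[3(2F-1)^2]$, to all orders in the gain and for any number of
modes. The bound holds for every unseeded Gaussian source with $F>1/2$, for
every seeded non-degenerate source with $F\ge0.85$, and for every Gaussian
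state with $F\ge0.99$. A single-mode Sagnac source attains it, so the optimum
is $R=0.408$ at $F=0.850$ and $R=0.0139$ at $F=0.99$. At low fidelity the bound
can be broken. A Sagnac loop with two coherent seeds is brighter than every
unseeded source for $1/2<F\le0.555$. As $F\to1/2$ its advantage tends to a
factor of $3/2$, which is the most that quantum mechanics allows. We also
extend the bound to finite efficiency, where it is tight to within $0.4\%$ for
$10\%$ transmission per arm. The results are analytical, and no experiment is
reported.
\end{abstract}

% ============================================================
\section{Introduction}
% ============================================================

Most entangled photon pairs used in quantum communication come from spontaneous
parametric down-conversion (SPDC) or four-wave mixing. A stronger pump gives
more pairs, but it also gives more coincidences between photons from different
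pairs. The resulting loss of quality has been calculated in detail for fixed
source architectures \cite{Scarani2005,Takesue2010,Takeoka2015,Brewster2021}.

The Sagnac interferometer is the standard architecture
\cite{Kim2006,Vergyris2017}, and fiber versions reach fidelities above $0.96$
in single wavelength channels \cite{Troisi2026}. Cestelli \emph{et al.}\
recently reported a broadband all-fiber source with $F=0.850$ and described its
brightness--quality trade-off by linear fits in the pump power
\cite{Cestelli2026}. A similar decline in quality appears in
Ref.~\cite{Iveson2026}. Shapiro \emph{et al.}\ found that a Sagnac source with
single-mode channels outperforms two leading heralded schemes, at equal numbers
of channels and memories, when the heralding efficiency is at most $90\%$
\cite{Shapiro2026}. These studies leave open whether another unheralded design
could do better. Interference between additional squeezers does improve the
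trade-off for W, N00N and heralded Bell states, according to numerical searches
that carry no guarantee of optimality \cite{Ruiz2026}. Bounds valid for all
Gaussian states are known for photon-number correlations
\cite{Lachman2021,Hotter2025}, but we know of none that relates the pair rate
to the Bell-state fidelity.

Here we optimize the trade-off over architectures. We allow any arrangement of
undepleted-pump nonlinear media, cavities, interferometers, filters, noise
sources and seed lasers, that is, any multimode Gaussian state
\cite{Weedbrook2012}. We prove an upper bound on the brightness, and show that
the known single-mode Sagnac curve \cite{Takesue2010} meets it. The curve is
therefore the exact optimum in the three ranges stated in
Sec.~\ref{sec:source}.

We also construct a source that exceeds this curve at low fidelity. It builds
on the observation of Beduini and Mitchell that a coherent beam combined with
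squeezed vacuum carries a high flux of entangled pairs, limited by monogamy
\cite{Beduini2013,Mitchell2014}. Our version has two separate output arms and
asymptotically reaches the monogamy limit. Finally, we treat finite efficiency
and compare the optimum with the source of Ref.~\cite{Cestelli2026}.

% ============================================================
\section{Source design}
\label{sec:source}
% ============================================================

In each detection slot the source emits a state $\varrho$ of modes $a_{i\mu}$
in arm $A$ and $b_{j\nu}$ in arm $B$. The indices $i,j\in\{H,V\}$ give the
polarization. The indices $\mu,\nu$ run over any finite number of spectral,
temporal or spatial modes that the detectors do not resolve. Define
\begin{equation}
G_{ij,i'j'}=\sum_{\mu,\nu}
\big\langle a^\dagger_{i'\mu}b^\dagger_{j'\nu}b_{j\nu}a_{i\mu}\big\rangle,
\qquad R=\Tr\,G,\qquad \rho=G/R .
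\label{eq:G}
\end{equation}
To leading order in the arm efficiencies $\eta_A$ and $\eta_B$, the coincidence
probability behind analyzers $|x\rangle$ and $|y\rangle$ is
$\eta_A\eta_B\langle xy|G|xy\rangle$. Thus $\rho$ is the state found by
tomography without subtraction of accidentals, and $R$ is the loss-corrected
brightness. Both include every multipair order, and $R$ may exceed one. The
fidelity $F$ is the overlap of $\rho$ with a maximally entangled state. A wave
plate turns that state into the singlet $|\Psi^-\rangle$, which we take as the
target.

We call a Gaussian source \emph{unseeded} if all its field amplitudes have zero
mean. We call it \emph{non-degenerate} if its covariance matrix is invariant
under $a\to e^{i\theta}a$, $b\to e^{-i\theta}b$. This holds whenever each
pair-creation process puts one photon in the signal band and one in the idler
band, no element converts between the bands, and each arm receives one band.
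The main result is
\begin{equation}
R\le R_*(F)=\frac{4(1-F)}{3(2F-1)^2}.
\label{eq:main}
\end{equation}
It holds in each of the following cases:
\begin{itemize}
\item[(A)] the source is unseeded and $F>1/2$;
\item[(B)] the source is non-degenerate, with arbitrary seeds, and $F\ge0.85$;
\item[(C)] the source is an arbitrary Gaussian state and $F\ge0.99$.
\end{itemize}
Cases (A) and (B) also hold for statistical mixtures of such sources, which
covers classical pump noise and phase drift. Case (C) holds for mixtures when
$F\ge0.995$.

The proof uses two quantities that are linear in $\varrho$. Let $\Sigma$
exchange the two polarization indices, and let $\Pi_\pm=(1\pm\Sigma)/2$, so
that $\Pi_-$ projects on the singlet. Put
\begin{equation}
E=\Tr(G\Pi_+)=R(1-F),\qquad W=-\Tr(G\Sigma)=R(2F-1).
\end{equation}
For $F>1/2$, Eq.~\eqref{eq:main} is equivalent to $E\ge\frac34W^2$. It is also
equivalent to
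\begin{equation}
W\le w_F=\frac{4(1-F)}{3(2F-1)},
\label{eq:wF}
\end{equation}
because $E=\frac34w_FW$. The three thresholds $F=0.85$, $0.99$ and $0.995$ give
$w_F=2/7$, $w_F<1/72$ and $w_F<1/144$.

We will mostly work with the tangent inequality
\begin{equation}
E\ge\tfrac32wW-\tfrac34w^2 .
\label{eq:tangent}
\end{equation}
Suppose it holds on a class of states for all $0<w\le w_0$. By linearity it
then holds for their mixtures. Choosing $w=w_F$ gives Eq.~\eqref{eq:wF}
whenever $0<w_F\le w_0$, and letting $w\to0$ excludes $F=1$.

% ============================================================
\section{Characterization of Gaussian sources}
\label{sec:characterization}
% ============================================================

Write $a=\alpha+\tilde a$ and $b=\beta+\tilde b$, where the vectors $\alpha$
and $\beta$ are the mean amplitudes. The fluctuations enter through
\begin{equation}
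M_{i\mu,j\nu}=\langle\tilde a_{i\mu}\tilde b_{j\nu}\rangle,\qquad
K_{i\mu,j\nu}=\langle\tilde b^\dagger_{j\nu}\tilde a_{i\mu}\rangle,\qquad
(N_A)_{ii'}=\sum_\mu\langle\tilde a^\dagger_{i'\mu}\tilde a_{i\mu}\rangle,
\end{equation}
and the analogous $2\times2$ matrix $N_B$. Non-degenerate sources have $K=0$.
All norms and inner products below are Euclidean, and $\Sigma$ acts only on
polarization indices. For the fluctuations we use
\begin{gather}
n_{A,B}=\Tr N_{A,B},\qquad n=\sqrt{n_An_B},\qquad t=\Tr(N_AN_B),\qquad
P=\tfrac12(n^2+t),\nonumber\\
m=\|M\|,\qquad m_\pm=\|\Pi_\pm M\|,\qquad f=m_-^2-m_+^2-t,\\
k_{\mu\nu}=\sum_iK_{i\mu,i\nu},\qquad\kappa=\|k\|.\nonumber
\end{gather}
For the seeds we use
\begin{gather}
A_{ii'}=\sum_\mu\alpha_{i\mu}\alpha^*_{i'\mu},\qquad
B_{jj'}=\sum_\nu\beta_{j\nu}\beta^*_{j'\nu},\qquad
C_{\mu\nu}=\sum_i\alpha_{i\mu}\beta^*_{i\nu},\nonumber\\
q=\|\alpha\|\,\|\beta\|,\qquad Y=\Tr(AN_B+N_AB),\qquad
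q\Lambda=-\re\langle\alpha\otimes\beta,\Sigma M\rangle,\\
Z=M+\alpha\otimes\beta,\qquad\sigma=\|\Pi_-Z\|,\qquad\delta=\|\Pi_+Z\|.\nonumber
\end{gather}
The numbers $t$ and $Y$ are non-negative. We also have
$\langle\alpha\otimes\beta,\Sigma(\alpha\otimes\beta)\rangle=\Tr(AB)=\|C\|^2$.
Writing this number as $(1-2s)q^2$, with $0\le s\le\frac12$, gives
$\|\Pi_-(\alpha\otimes\beta)\|^2=sq^2$. Since $\alpha\otimes\beta=Z-M$,
\begin{equation}
\max\big(\|C\|,\,q/\sqrt2\big)\le\|\Pi_+(\alpha\otimes\beta)\|\le\delta+m_+ .
\label{eq:seedsize}
\end{equation}

Let $\psi$ be a Gaussian purification of $\varrho$. It is the vacuum of some
set of normal modes, and $\tilde a$ and $\tilde b$ are linear in their creation
and annihilation operators. The vector $a_{i\mu}b_{j\nu}\psi$ therefore has
three orthogonal parts, with zero, one and two excitations. The first is
$Z_{i\mu,j\nu}\psi$, and the second is
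$T_{i\mu,j\nu}=\alpha_{i\mu}\tilde b_{j\nu}\psi+\beta_{j\nu}\tilde a_{i\mu}\psi$.
Wick's theorem gives, with the three parts in this order,
\begin{align}
R&=[\sigma^2+\delta^2]
+\big[\|\alpha\|^2n_B+\|\beta\|^2n_A+2\re\langle\alpha\beta^\dagger,K\rangle\big]
+\big[n^2+\|K\|^2\big],\label{eq:R}\\
W&=[\sigma^2-\delta^2]-\big[Y+2\re\langle C,k\rangle\big]-[t+\kappa^2].
\label{eq:W1}
\end{align}
Expanding $Z$ in Eq.~\eqref{eq:W1}, and using $E=(R-W)/2$, we obtain
\begin{align}
W&=f+2q\Lambda-Y-\|C+k\|^2,\label{eq:W2}\\
E&=U+P+\tfrac12\big(\|K\|^2+\kappa^2\big),\qquad
U=\delta^2+\|\Pi_+T\|^2 .\label{eq:E}
\end{align}

The commutation relations limit the size of $M$. Choose orthonormal sets of
modes in the two arms, holding $p_A$ and $p_B$ fluctuation photons in total,
and let $M'$ be the corresponding block of $M$. Then
\begin{equation}
\|M'\|^2\le p_Ap_B+\min(p_A,p_B)\le g\big(\sqrt{p_Ap_B}\big)^2,\qquad
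g(x)=\sqrt{x+x^2}.
\label{eq:block}
\end{equation}
To see this, write
$M'_{rl}=\langle\tilde b_l^\dagger\psi,\tilde a_r\psi\rangle$. The Gram matrix
of the vectors $\tilde b_l^\dagger\psi$ is the identity plus a positive
semidefinite matrix of trace $p_B$. Bessel's inequality therefore gives
$\|M'\|^2\le(1+p_B)p_A$. Exchanging the arms completes the proof.

We next show that the fluctuations of any Gaussian state satisfy
\begin{equation}
f\le n,\qquad m_+^2+P\ge\tfrac34f^2\quad(f\ge0),\qquad
P\ge\tfrac34f^2\quad(0\le f\le3).
\label{eq:fluct}
\end{equation}
Rotate both polarization bases together until $N_A$ is diagonal. This leaves
$\Sigma$ unchanged. Denote the diagonal entries of $N_A$ and $N_B$ by $n_{Ai}$
and $n_{Bi}$, and define $x_1,x_2\ge0$ by $g(x_1)=\|M_{HV}\|$ and
$g(x_2)=\|M_{VH}\|$. Equation~\eqref{eq:block} gives $x_1^2\le n_{AH}n_{BV}$
and $x_2^2\le n_{AV}n_{BH}$. With $X=x_1+x_2$, it follows that
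\[
n\ge X,\qquad t=n_{AH}n_{BH}+n_{AV}n_{BV}\ge2x_1x_2 .
\]
Also $m_-^2-m_+^2=-\langle M,\Sigma M\rangle\le2g(x_1)g(x_2)$. Hence
\[
f\le h:=2g(x_1)g(x_2)-2x_1x_2\le X ,
\]
where the last step is the arithmetic--geometric mean inequality for
$x_1(1+x_2)$ and $x_2(1+x_1)$. This proves $f\le n$. For $f\ge0$ we then have
\[
2(m_+^2+P)=m^2+n^2-f\ge X+x_1^2+x_2^2+X^2-f\ge\tfrac32X^2\ge\tfrac32f^2,
\]
which is the second claim. For the third, set $\epsilon=X-h\ge0$. Squaring
$h+2x_1x_2=2g(x_1)g(x_2)$ gives $h^2=4x_1x_2(1+\epsilon)$, so
\[
2P\ge(h+\epsilon)^2+\frac{h^2}{2(1+\epsilon)}
\ge\tfrac32h^2+h\epsilon\,(2-h/2).
\]
If $h\le4$, this is at least $\frac32f^2$. If $h>4$, then
$2P>16\ge\frac32f^2$ for $0\le f\le3$. This proves Eq.~\eqref{eq:fluct}.

One consequence is that, for every $0<w\le1$,
\begin{equation}
\Delta:=P-\tfrac32wf+\tfrac34w^2\ge0 .
\label{eq:Delta}
\end{equation}
This is immediate for $f<0$ and follows from Eq.~\eqref{eq:fluct} for
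$0\le f\le3$. For $f>3$ it follows from $P\ge f^2/2$.

% ============================================================
\section{Analysis of the coincidence state}
\label{sec:analysis}
% ============================================================

\emph{Case (A).} If $q=0$, then $Z=M$ and $C=0$. Equations~\eqref{eq:W2} and
\eqref{eq:E} give $W\le f$ and $E\ge m_+^2+P$. By Eq.~\eqref{eq:fluct},
$E\ge\frac34W^2$ whenever $W\ge0$. Thus Eq.~\eqref{eq:tangent} holds for all
$w>0$. In the other two cases we may now assume $q>0$.

\medskip
\emph{Case (B).} We prove Eq.~\eqref{eq:tangent} for $K=0$ and $0<w\le2/7$.
Seeds can raise $W$ through the interference term $\Lambda$, but they also add
the errors counted by $Y$. With $y=Y/(2q)$, the two are related by
\begin{equation}
\Lambda\le\sqrt{y^2+2y}.
\label{eq:Lambda}
\end{equation}
To prove this, take Schmidt decompositions between polarization and the other
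labels, $\alpha=\sum_j\lambda_j\,e_j\otimes u_j$ and
$\beta=\sum_i\lambda'_i\,e'_i\otimes u'_i$. Each has at most two terms. Then
\[
\Sigma(\alpha\otimes\beta)=\sum_{i,j}c_{ij}\,
(e'_i\otimes u_j)\otimes(e_j\otimes u'_i),\qquad
c_{ij}=\lambda'_i\lambda_j,\qquad\sum_{i,j}c_{ij}\le2q .
\]
Let $p_{ij}$ and $p'_{ij}$ be the fluctuation photon numbers of the modes
$e'_i\otimes u_j$ in arm $A$ and $e_j\otimes u'_i$ in arm $B$, and let
$x_{ij}=(p_{ij}p'_{ij})^{1/2}$. We have
\[
Y\ge\sum_{i,j}\big[(\lambda'_i)^2p_{ij}+\lambda_j^2p'_{ij}\big]
\ge2\sum_{i,j}c_{ij}x_{ij}.
\]
Equation~\eqref{eq:block} and the Cauchy--Schwarz inequality now give
$q\Lambda\le\sum c_{ij}g(x_{ij})\le\sqrt{qy\,(2q+qy)}$, which is
Eq.~\eqref{eq:Lambda}.

For $K=0$, Eqs.~\eqref{eq:R}--\eqref{eq:E} give $E\ge\delta^2+P+q(n+y)$ and
$W\le f+2q(\Lambda-y)$. Minimizing over $y$ yields
\begin{equation}
(1+3w)y-3w\sqrt{y^2+2y}\ge-\varphi,\qquad\varphi=1+3w-\sqrt{1+6w}.
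\end{equation}
Therefore
\begin{equation}
D:=E-\tfrac32wW+\tfrac34w^2\ge\delta^2+\Delta-q(\varphi-n).
\label{eq:D}
\end{equation}
If $n\ge\varphi$, then $D\ge0$ by Eq.~\eqref{eq:Delta}.

Suppose instead that $n<\varphi$. The function $\varphi(w)$ is convex and
vanishes at zero, so its value at $w=2/7$ gives $\varphi\le0.734\,w<0.21$. Set
\[
z=\varphi-n>0,\qquad d=w-n>0,\qquad e=n-f\ge0 .
\]
By Eq.~\eqref{eq:fluct}, $P\ge\frac34\max(f,0)^2$. Bounding this convex
function by its tangent at $f=n$ gives $\Delta\ge\frac34d^2+\frac32de$. By
Eq.~\eqref{eq:seedsize},
\[
\delta^2-qz\ge\delta^2-\sqrt2\,z(\delta+m_+)\ge-\tfrac12z^2-\sqrt2\,m_+z .
\]
By Eq.~\eqref{eq:block}, $2m_+^2=m^2-f-t\le e+n^2$. Since
$\sqrt x\le2.04\,x+0.123$ for all $x\ge0$, Eq.~\eqref{eq:D} becomes
\[
D\ge\tfrac34d^2+(1.5\,d-2.04\,z)\,e-z\big(2.04\,n^2+0.123+\tfrac12z\big).
\]
The coefficient of $e$ is positive, because $z/d\le\varphi/w\le0.734$. Also
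$2.04\,n^2\le n/2$. It therefore suffices to check that
\begin{equation}
\frac{3d^2}{4z}\ge0.123+\frac{\varphi}{2}.
\label{eq:check}
\end{equation}
For $w\le0.16$ we have $\varphi\le w/2$. Then
$d^2\ge w^2-2wn\ge w^2z/\varphi$, and
\[
\frac{3d^2}{4z}\ge\frac{3w^2}{4\varphi}
=\frac{1+3w+\sqrt{1+6w}}{12}\ge\frac16+\frac w4\ge0.123+\frac\varphi2 .
\]
For $0.16\le w\le2/7$ we use $d^2=[z+(w-\varphi)]^2\ge4z(w-\varphi)$, which
reduces Eq.~\eqref{eq:check} to $3w-\frac72\varphi\ge0.123$. The left side is
concave in $w$ and equals $0.2$ and $0.1234\ldots$ at the two endpoints. This
proves case (B).

\medskip
\emph{Case (C).} When $K\ne0$, the one-excitation errors $\Pi_+T$ can interfere
destructively, and the preceding argument fails. We use instead the fact that
one photon cannot form a singlet with each of two others. With
$\gamma^2=\|\alpha\|^2+\|\beta\|^2\ge2q$, this gives
\begin{equation}
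(1+n_A+n_B+\gamma^2)\,U\ge\tfrac14\gamma^2(\sigma-\delta)^2
\qquad(\sigma\ge\delta).
\label{eq:three}
\end{equation}

To prove Eq.~\eqref{eq:three}, first note that a unit product vector across the
two arms has singlet weight at most $1/2$. Its overlap with $Z$ is thus at most
$(\sigma+\delta)/\sqrt2$. Hence, for all vectors $v$ and $v'$,
\begin{equation}
\|Z-v\otimes v'\|^2\ge\sigma^2+\delta^2-\tfrac12(\sigma+\delta)^2
=\tfrac12(\sigma-\delta)^2 .
\label{eq:dist}
\end{equation}
Now use composite mode indices and consider the three-photon amplitude
\[
\Gamma_{ruv}=\langle a_ra_ub_v\rangle
=\alpha_rM_{uv}+\alpha_uM_{rv}
+\beta_v\big(\langle\tilde a_r\tilde a_u\rangle+\alpha_r\alpha_u\big).
\]
Projecting the index $v$ orthogonally to $\beta$ removes the last term. It
replaces $M$ by a matrix $M^\perp$ that differs from $Z$ by a product vector.
Consequently
\[
\|\Gamma\|^2\ge2\|\alpha\|^2\|M^\perp\|^2+2\|\alpha^\dagger M^\perp\|^2
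\ge\|\alpha\|^2(\sigma-\delta)^2 .
\]
The amplitude $\Gamma$ is symmetric in $r$ and $u$, and the sum of two singlet
projectors that share a qubit has norm $3/2$. The singlet weight of $\Gamma$ on
the pair $(u,v)$ is therefore at most $3/4$, so
$\|\Pi_+\Gamma\|^2\ge\frac14\|\alpha\|^2(\sigma-\delta)^2$. The same argument
applies to $\Gamma'_{luv}=\langle b_la_ub_v\rangle$, with $\beta$ in place of
$\alpha$.

The entries of $\Gamma$ and $\Gamma'$ are the overlaps of $a_ub_v\psi$ with the
vectors $a_r^\dagger\psi$ and $b_l^\dagger\psi$. These vectors contain at most
one excitation. Their joint Gram matrix is the identity plus a positive
semidefinite matrix of trace $n_A+n_B+\gamma^2$. Bessel's inequality gives
$\|\Pi_+\Gamma\|^2+\|\Pi_+\Gamma'\|^2\le(1+n_A+n_B+\gamma^2)U$, and
Eq.~\eqref{eq:three} follows.

We now show that no Gaussian state has
\begin{equation}
0<W=w\le\tfrac1{72}\qquad\text{and}\qquad E<\tfrac34w^2 .
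\label{eq:contra}
\end{equation}
Suppose one does. Equation~\eqref{eq:E} gives
$\delta^2\le U<\frac34w^2\le w/96$ and $n^2+\kappa^2<\frac32w^2$. In particular
$n<1.23\,w<0.018$ and $\kappa^2n\le n(\frac32w^2-n^2)\le w^3/\sqrt2$. By
Eq.~\eqref{eq:block},
\[
\kappa^2m^2\le\kappa^2n(1+n)\le0.72\,w^3\le w^2/100 .
\]
Equations~\eqref{eq:W1} and \eqref{eq:seedsize} give
$w\le\sigma^2-\delta^2+2\kappa(\delta+m)-\kappa^2\le\sigma^2+2\kappa m$. Thus
\begin{equation}
\sigma^2\ge0.8\,w,\qquad U\le0.0131\,\sigma^2,\qquad
\delta\le0.115\,\sigma,\qquad(\sigma-\delta)^2\ge0.783\,\sigma^2 .
\label{eq:apriori}
\end{equation}
Equation~\eqref{eq:dist} now gives $m^2\ge0.313\,w$, and Eq.~\eqref{eq:block}
gives $\min(n_A,n_B)\ge m^2-n^2\ge0.29\,w$. It follows that
\[
n_A+n_B\le n+\frac{n^2}{0.29\,w}\le6.41\,w<0.09 .
\]
Inserting these estimates in Eq.~\eqref{eq:three} gives
$\gamma^2(0.1957-0.0131)\sigma^2\le1.09\,U$. Hence
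\begin{equation}
q\le\frac{3U}{\sigma^2},\qquad
\frac q\sigma\le\frac{9w^2}{4(0.8\,w)^{3/2}}<0.4 .
\label{eq:qbound}
\end{equation}
Substituting $M=Z-\alpha\otimes\beta$ in the definition of $\Lambda$, and using
$\sqrt s\le0.8s+0.3125$, we find
\[
\Lambda\le\sqrt s\,\sigma+\delta+(1-2s)q
\le\big[\sqrt s+0.115+0.4(1-2s)\big]\sigma\le0.83\,\sigma .
\]
Together with Eqs.~\eqref{eq:apriori} and \eqref{eq:qbound}, this gives
$3wq\Lambda\le7.47\,Uw/\sigma\le0.99\,U$. Finally, Eqs.~\eqref{eq:E},
\eqref{eq:Delta} and \eqref{eq:W2} give
\[
E\ge U+\tfrac32wf-\tfrac34w^2
\ge U+\tfrac32w(w-2q\Lambda)-\tfrac34w^2\ge\tfrac34w^2 ,
\]
which contradicts Eq.~\eqref{eq:contra}.

Uniform attenuation preserves Gaussianity and scales $E$ and $W$ by the same
factor. Every Gaussian state with $W\ge0$ therefore satisfies
\begin{equation}
E\ge\tfrac34\,W\min\big(W,\tfrac1{72}\big).
\label{eq:allG}
\end{equation}
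Since $E=\frac34w_FW$, this gives $W\le w_F$ whenever $w_F<1/72$, which proves
case (C). Equation~\eqref{eq:allG} also implies Eq.~\eqref{eq:tangent} for all
$w\le1/144$, which proves the statement about mixtures.

% ============================================================
\section{Pump-power dependence}
\label{sec:power}
% ============================================================

A single-mode Sagnac source emits two two-mode squeezed vacua, one in
$(a_H,b_V)$ and one in $(a_V,b_H)$. Their mean pair numbers $x_1$ and $x_2$ are
set by the pump powers in the two directions. With the phase set for the
singlet, $M_{HV}=g(x_1)$ and $M_{VH}=-g(x_2)$. We add coherent amplitudes
$\alpha_H=\beta_V=\sqrt q$, which can be produced by signal and idler lasers
phase-locked to the pump. Equations~\eqref{eq:R} and \eqref{eq:W1} become
\begin{align}
R&=[g(x_1)+q]^2+g(x_2)^2+(x_1+x_2)^2+2q(x_1+x_2),\label{eq:Rseed}\\
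W&=2g(x_2)[g(x_1)+q]-2x_2(x_1+q).\label{eq:Wseed}
\end{align}

For $q=0$ and $x_1=x_2=x$, we obtain $W=2x$ and $E=3x^2=\frac34W^2$. The
balanced source thus attains Eq.~\eqref{eq:main} at every $1/2<F<1$, with
$x=w_F/2$. If the same loop emits into many unresolved modes, with $\bar n$
pairs per slot in total, then $R=\bar n+\bar n^2$ and $E=\frac34\bar n^2$. This
gives $R=12(1-F)/(4F-1)^2$. Both curves are known \cite{Takesue2010}. At
$F=0.850$ they give $R=0.408$ and $R=0.3125$. Equation~\eqref{eq:main} shows
that this $31\%$ gain is all that any redesign of an ideal broadband loop can
achieve per slot within cases (A) and (B).

Seeding exceeds the bound when the pump is strong. Take $x_1=9/16$ and
$x_2=49/32$, so that $g(x_1)=15/16$ and $g(x_2)=63/32$. At $q=4$,
\begin{equation}
W=\frac{175}{32},\qquad R=\frac{25287}{512}\simeq49.39,\qquad
F\simeq0.5554 ,
\end{equation}
and $2E-\frac32W^2=R-W-\frac32W^2\simeq-0.94$. The last expression is a
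quadratic in $q$ with leading coefficient $1-6(7/16)^2<0$. It is non-negative
at $q=0$ by case (A), so it stays negative for all $q\ge4$. The fidelity is
continuous in $q$ and tends to $1/2$ as $q\to\infty$. Every fidelity in the
range $1/2<F\le0.555$ is therefore reached with $R>R_*(F)$, a brightness that
no unseeded Gaussian source can match.

The largest possible advantage is set by a standard monogamy constraint
\cite{Johnson2013}. Let $\cN_A$ and $\cN_B$ be the photon-number operators of
the two arms, and let $\cN=\min(\cN_A,\cN_B)$. Consider one photon with
polarization spin $\mathbf S$, and $r$ photons in the other arm with total spin
$\mathbf J$. The sum of its swap operators with those photons is
$r/2+2\,\mathbf S\cdot\mathbf J\ge-1$. Summing over the photons in the less
populated arm gives, for any state of light,
\begin{equation}
W\le\langle\cN\rangle,\qquad
R=\langle\cN_A\cN_B\rangle\ge\langle\cN\rangle^2,\qquad
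R\le\frac1{(2F-1)^2}\quad(F>\tfrac12).
\label{eq:monogamy}
\end{equation}
For the seeded loop, Eqs.~\eqref{eq:Rseed} and \eqref{eq:Wseed} give
$R(2F-1)^2=W^2/R\to4[g(x_2)-x_2]^2$ as $q\to\infty$. This limit tends to $1$ as
$x_2$ grows, whereas $R_*(F)(2F-1)^2\to2/3$. Seeded Sagnac sources therefore
approach the quantum limit as $F\to1/2$, and gain a factor approaching $3/2$
over all unseeded ones.

The bound extends to arbitrary efficiencies $0<\eta_{A,B}<1$. Let $p_{11}$ be
the probability that exactly one photon arrives in each arm, and let $F$ now be
the fidelity conditioned on that event. These are the Bell-state probability
and fidelity used in Ref.~\cite{Shapiro2026}. Define
\[
L=(1-\eta_A)^{\cN_A/2}(1-\eta_B)^{\cN_B/2},\qquad
p_0=\Tr(L\varrho L),\qquad\varrho'=L\varrho L/p_0 ,
\]
and $1+\xi=[(1-\eta_A)(1-\eta_B)]^{-1}$. The Kraus amplitude for the event is
$\sqrt{\eta_A\eta_B}\,Lba=\sqrt{\eta_A\eta_B(1+\xi)}\,baL$. The unnormalized
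received state is thus $\eta_A\eta_B(1+\xi)\,p_0\,G'$, where primes denote
quantities evaluated in $\varrho'$.

The state $\varrho'$ results from a vacuum projection behind beam splitters, so
it is Gaussian and belongs to the same class as $\varrho$. Hence $W'\le w_F$ in
cases (A)--(C). By Eq.~\eqref{eq:monogamy},
\[
1/p_0=\langle L^{-2}\rangle'\ge\big\langle(1+\xi)^{\cN}\big\rangle'\ge1+\xi W' .
\]
Since $R'=W'/(2F-1)$ and $W'/(1+\xi W')$ increases with $W'$, we conclude that
\begin{equation}
p_{11}\le\eta_A\eta_B\,\frac{1+\xi}{1+\xi w_F}\,R_*(F).
\label{eq:finite}
\end{equation}
For the balanced Sagnac source, $\varrho'$ is again a balanced Sagnac state,
with $x'/(1+x')=x/[(1+x)(1+\xi)]$. If $\xi w_F<2$, we can choose $x'=w_F/2$,
which gives $p_0=(1-\xi w_F/2)^2$. This source reaches a fraction
\begin{equation}
(1-\xi w_F/2)^2(1+\xi w_F)\ge1-\tfrac34(\xi w_F)^2
\end{equation}
of the bound. The gap is below $0.4\%$ for $\eta_{A,B}=0.1$ and $F\ge0.85$, and
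below $0.13\%$ for $\eta_{A,B}=0.5$ and $F\ge0.99$.

A multiplexed system with $J$ wavelength or time slots has the same averaged
coincidence matrix as a uniform mixture of its slots. In the ranges where the
bound holds for mixtures, its total brightness at coincidence-averaged fidelity
$F$ is therefore at most $JR_*(F)$. Identical single-mode Sagnac channels
attain this value. The ideal teleportation fidelity $\bar f=(2F+1)/3$
\cite{Horodecki1999} is limited in the same way, by
$R\le2(1-\bar f)/(3\bar f-2)^2$ per slot.

For comparison, the slope reported in Ref.~\cite{Cestelli2026} corresponds to
about $4.6\times10^5$ pairs per second at the $0.5$\,mW operating point, where
$F=0.850$. We read this rate as loss-corrected and assume $256$\,ps slots for
illustration, which gives $R\simeq1.2\times10^{-4}$. The unavoidable infidelity
at that brightness is about $9\times10^{-5}$. At $F=0.850$, the optimum is
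$1.6\times10^9$ pairs per second in one channel pair. These are ideal limits,
not predictions for that apparatus, but they indicate that its measured
infidelity is almost entirely technical in origin.

% ============================================================
\section{Conclusion}
% ============================================================

We have shown that $R_*(F)=4(1-F)/[3(2F-1)^2]$ is the exact maximum brightness
of unseeded Gaussian sources of polarization entanglement. It is also the exact
maximum for seeded non-degenerate sources with $F\ge0.85$, and for all Gaussian
states with $F\ge0.99$. In these ranges no added squeezer, cavity,
interferometer or seed improves on a single-mode Sagnac loop over a high-loss
link. Higher rates require more detection slots or a non-Gaussian resource,
such as heralding on detected photons or a single quantum emitter.

At low fidelity the unseeded loop is not optimal. Two coherent seeds exceed the
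unseeded limit for $F\le0.555$ and approach the limit for arbitrary light as
$F\to1/2$. The pairs in this regime are only weakly entangled.

The thresholds $0.85$ and $0.99$ come from our estimates and are not claimed to
be sharp. Between $0.555$ and these values, we have not determined where
seeding stops helping. The analysis also leaves out detector dead time, and it
treats threshold detectors only in the high-loss limit.

% ============================================================
\begin{thebibliography}{99}

\bibitem{Scarani2005}
V.~Scarani \emph{et al.}, ``Four-photon correction in two-photon Bell
experiments,'' Eur. Phys. J. D \textbf{32}, 129 (2005).

\bibitem{Takesue2010}
H.~Takesue and K.~Shimizu, ``Effects of multiple pairs on visibility
measurements of entangled photons generated by spontaneous parametric
processes,'' Opt. Commun. \textbf{283}, 276 (2010).

\bibitem{Takeoka2015}
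M.~Takeoka, R.-B.~Jin, and M.~Sasaki, ``Full analysis of multi-photon pair
effects in spontaneous parametric down conversion based photonic quantum
information processing,'' New J. Phys. \textbf{17}, 043030 (2015).

\bibitem{Brewster2021}
R.~A.~Brewster, G.~Baumgartner, and Y.~K.~Chembo, ``Quantum analysis of
polarization entanglement degradation induced by multiple-photon-pair
generation,'' Phys. Rev. A \textbf{104}, 022411 (2021).

\bibitem{Kim2006}
T.~Kim, M.~Fiorentino, and F.~N.~C.~Wong, ``Phase-stable source of
polarization-entangled photons using a polarization Sagnac interferometer,''
Phys. Rev. A \textbf{73}, 012316 (2006).

\bibitem{Vergyris2017}
P.~Vergyris \emph{et al.}, ``Fully guided-wave photon pair source for quantum
applications,'' Quantum Sci. Technol. \textbf{2}, 024007 (2017).

\bibitem{Troisi2026}
T.~Troisi \emph{et al.}, ``High-brightness fiber-based Sagnac source of
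entangled photon pairs for multiplexed quantum networks,'' arXiv:2602.08863
(2026).

\bibitem{Cestelli2026}
A.~Cestelli, S.~Grountas, S.~Mc~Haffie, J.~Gao, V.~Zwiller, and A.~Elshaari,
``Broadband telecom entanglement from an all-fiber type-0 Sagnac source,''
arXiv:2610.08025 (2026).

\bibitem{Iveson2026}
P.~Iveson \emph{et al.}, ``A fibre-integrated SPDC source of broadband
polarisation-entangled photon pairs at telecom wavelengths using Zn-indiffused
PPLN ridge waveguides,'' arXiv:2610.23499 (2026).

\bibitem{Shapiro2026}
J.~H.~Shapiro, C.~Embleton, and J.~G.~Richardson, ``Entanglement distribution:
To herald or not to herald,'' arXiv:2603.06423 (2026).

\bibitem{Ruiz2026}
C.~Ruiz-Gonzalez, M.~Krenn, and X.~Gu, ``Automated experimental design for
high-probability entanglement generation,'' arXiv:2605.02721 (2026).

\bibitem{Lachman2021}
L.~Lachman and R.~Filip, ``Quantum non-Gaussian photon coincidences,'' Phys.
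Rev. Lett. \textbf{126}, 213604 (2021).

\bibitem{Hotter2025}
C.~Hotter, C.~Henke, C.~J.~van~Diepen, P.~Lodahl, and A.~S.~S{\o}rensen, ``A
quantum non-Gaussianity criterion based on photon correlations $g^{(2)}$ and
$g^{(3)}$,'' arXiv:2511.08488 (2025).

\bibitem{Weedbrook2012}
C.~Weedbrook \emph{et al.}, ``Gaussian quantum information,'' Rev. Mod. Phys.
\textbf{84}, 621 (2012).

\bibitem{Beduini2013}
F.~A.~Beduini and M.~W.~Mitchell, ``Optical spin squeezing: Bright beams as
high-flux entangled photon sources,'' Phys. Rev. Lett. \textbf{111}, 143601
(2013).

\bibitem{Mitchell2014}
M.~W.~Mitchell and F.~A.~Beduini, ``Extreme spin squeezing for photons,'' New
J. Phys. \textbf{16}, 073027 (2014).

\bibitem{Johnson2013}
P.~D.~Johnson and L.~Viola, ``Compatible quantum correlations: Extension
problems for Werner and isotropic states,'' Phys. Rev. A \textbf{88}, 032323
(2013).

\bibitem{Horodecki1999}
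M.~Horodecki, P.~Horodecki, and R.~Horodecki, ``General teleportation channel,
singlet fraction, and quasidistillation,'' Phys. Rev. A \textbf{60}, 1888
(1999).

\end{thebibliography}

\end{document}
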